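# Endomorphisms and compact endomorphisms of Dales–Davie algebras on an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the homomorphisms and the compact homomorphisms between Dales–Davie algebras on intervals. The weights covered include all Gevrey weights and the standard quasi-analytic weights, and the inducing map need not be analytic. Feinstein and Kamowitz conjectured that a map $\phi$ inducing a compact endomorphism satisfies $\|\phi'\|_\infty<1$. We disprove this conjecture and determine exactly when it holds in our class of weights. For $M_n=n!^s$ it holds if and only if $s\ge 3/2$.

## 1. Introduction

Let $X,Y$ be compact intervals of positive length. Let $M_0=1$ and $M_{n+k}\ge\binom{n+k}{n}M_nM_k>0$. The Dales–Davie algebra [1] is
$$D(X,M)=\Big\{f\in C^\infty(X):\ \|f\|=\sum_{n\ge0}\|f^{(n)}\|_\infty/M_n<\infty\Big\}.$$
If $(n!/M_n)^{1/n}\to0$, its character space is $X$ (see [4]). Every nonzero homomorphism $D(Y,M)\to D(X,M)$ is then bounded and has the form $C_\phi f=f\circ\phi$, where $\phi\in D(X,M)$ and $\phi(X)\subset Y$. The basic problem is to decide which $\phi$ occur, and which give compact operators.

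### Previous results

The best results known to me, for $X=Y=[0,1]$, are due to Kamowitz [2] and to Feinstein and Kamowitz [3, 4, 5].

- If $C_\phi$ is bounded, then $\|\phi'\|_\infty\le1$. If $\phi$ is analytic and $\|\phi'\|_\infty<1$, then $C_\phi$ is compact.
- If $\phi$ is analytic and $n^2M_{n-1}/M_n$ is bounded, then $\|\phi'\|_\infty\le1$ suffices for boundedness. If that sequence tends to infinity, then $(1+x^2)/2$ does not induce an endomorphism.
- For non-quasi-analytic weights, compactness implies $|\phi'|<1$ on $(0,1)$.

In [4] it is conjectured that compactness always implies $\|\phi'\|_\infty<1$. The case $\phi'(1)=1$, $0<\phi(1)<1$ is posed there as an open question. The complete answer for non-analytic $\phi$ is asked for in [3, Question 1]; see also [5]. For $M_n=n!^s$ with $1<s<2$, the results above do not decide boundedness or compactness even for polynomial $\phi$.

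### The main theorem

Put
$$f^{[j]}=f^{(j)}/j!,\qquad m_n=M_n/n!,\qquad r_n=m_{n-1}/m_n.$$
Call $M$ **regular** if, for some $c,C>0$ and all large $n$,
$$\frac{c}{n\log n}\le\log\frac{r_n}{r_{n+1}}\le\frac Cn. \tag{R}$$
This is a condition on the sequence, unrelated to Shilov regularity of the algebra. It implies $r_n\to0$. It holds for $n!^s$ with $s>1$, where $r_n=n^{1-s}$. It also holds for $n!(\log(n+1))^{an}$ with $a>0$, which is quasi-analytic when $a\le1$. Faster weights are easier and are treated in §7.

Let $T_x^n(t)=\sum_{j\le n}\phi^{[j]}(x)t^j$, and define
$$\Delta_n=\frac1{r_n}\max\big\{\operatorname{dist}(T_x^n(t),Y):\ x\in X,\ t\in\mathbb C,\ |t|\le r_n\big\}.$$
Thus $\Delta_n$ measures how far $\phi$ moves the complex $r_n$-neighbourhood of $X$ away from $Y$.

**Theorem 1.** *Let $M$ be regular, $\phi\in D(X,M)$ and $\phi(X)\subset Y$.*

1. *$C_\phi$ maps $D(Y,M)$ into $D(X,M)$ if and only if $\sup_n\Delta_n^{\,n}<\infty$.*
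2. *$C_\phi$ is compact if and only if $\Delta_n^{\,n}\to0$.*

### Explicit criteria

Suppose $\|\phi'\|_\infty\le1$. A **contact point** is a point $e$ with $|\phi'(e)|=1$. Its **order** $p\in\{1,2,\dots,\infty\}$ is the order of vanishing of $1-|\phi'|$ at $e$. Order 1 is possible only at an endpoint of $X$. Call $e$ **exceptional** if $p=1$ and $\phi(e)$ is interior to $Y$.

At an exceptional point put $b_j=\phi^{[j]}(e)/\phi'(e)$, and consider the formal series
$$V(\rho,\vartheta)=\sum_{j\ge1}b_j\rho^{j-1}\sin j\vartheta.$$
The equation $\partial_\vartheta V=0$ has a unique formal solution $\vartheta(\rho)$ with $\vartheta(0)=\pi/2$. It begins $\pi/2-2b_2\rho+\cdots$. Put $\eta_e(\rho)=V(\rho,\vartheta(\rho))-1$. This series is even, because $V(-\rho,\pi-\vartheta)=V(\rho,\vartheta)$. Substitution gives
$$\eta_e(\rho)=(2b_2^2-b_3)\rho^2+O(\rho^4). \tag{1}$$
If $\eta_e\ne0$, denote its first nonzero term by $\kappa\rho^q$. If $\eta_e=0$, put $\kappa=0$.

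**Theorem 2.** *Let $M$ be regular. A map $\phi:X\to Y$ induces a compact homomorphism if and only if $\phi\in D(X,M)$, $\|\phi'\|_\infty\le1$, and every contact point is exceptional and satisfies $\kappa<0$ and $nr_n^q\to\infty$.*

**Theorem 3.** *Let $M_n=n!^s$ with $s>1$. A map $\phi:X\to Y$ induces a homomorphism if and only if:*

- *$\phi\in D(X,M)$ and $\|\phi'\|_\infty\le1$;*
- *$(1-|\phi'|)^{s-1}$ is Lipschitz near each non-exceptional contact point;*
- *$s\ge1+1/q$ at each exceptional point with $\kappa>0$.*

For example, $x-x^{p+1}/(p+1)$ induces an endomorphism of $D([0,1],n!^s)$ exactly when $s\ge1+1/p$. The known threshold $s=2$ is therefore the first of infinitely many.

**Corollary 4.** *For a regular weight, the Feinstein–Kamowitz conjecture fails if and only if $nr_n^2\to\infty$. In that case*
$$\phi(x)=\frac{x^3+27x}{30}$$
*induces a compact endomorphism of $D([0,1],M)$, although $\phi'(1)=1$. For $M_n=n!^s$ the conjecture is false when $1<s<3/2$ and true when $s\ge3/2$.*

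**Corollary 5.** *Let $M$ be regular and quasi-analytic, that is, $\sum M_{n-1}/M_n=\infty$. Apart from the two automorphisms induced by $x$ and $1-x$, every endomorphism of $D([0,1],M)$ has compact square.*

The use of complex neighbourhoods is in the spirit of Dyn'kin's pseudoanalytic extension [6], although no extension theorem is needed. Necessity in Theorem 1 is proved by testing on exponentials. For sufficiency, the Faà di Bruno majorants of [2, 4] lose the cancellation behind Corollary 4. We supplement them with a heat-kernel decomposition, of Littlewood–Paley type, which loses only a constant factor.

## 2. Preliminaries

Until §7, $M$ is regular, $\phi\in D(X,M)$ and $\phi(X)\subset Y$. Changing finitely many $r_n$ gives an equivalent norm, so we assume that $(r_n)_{n\ge1}$ is decreasing. Write $a_j(f)=\|f^{[j]}\|_\infty$, so that $\|f\|=\sum a_j(f)/m_j$.

Constants may depend on $M,X,Y,\phi$, but not on $f$, $x$ or running indices. A quantity is *negligible* if it is $O(n^{-A})$ for every $A$. Asymptotic estimates are asserted for large $n$.

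The sequence $j\mapsto m_j\rho^j$ is log-convex. If $\rho\le r_n$, it is nonincreasing for $j\le n$. Moreover
$$h_n:=m_nr_n^n=\min_j m_jr_n^j. \tag{2}$$
We have $\log(1/h_n)=\sum_{i<n}i\log(r_i/r_{i+1})$. Summing (R) therefore gives
$$e^{-Cn}\le h_n\le e^{-cn/\log n},\qquad r_n\ge n^{-C},\qquad r_n\le Cr_{2n}, \tag{3}$$
$$m_jr_n^j\le h_ne^{C(j-n)^2/n}\qquad(n/2\le j\le2n). \tag{4}$$
It also shows that for each $K$ there is $\theta\in(0,1)$ with
$$r_{\lfloor n^\theta\rfloor}\ge Kr_n. \tag{5}$$

Log-convexity gives
$$\sum_{j=J}^La_j(\phi)\rho^j\le\|\phi\|\max(m_J\rho^J,m_L\rho^L). \tag{6}$$
The maximum equals $m_J\rho^J$ when $\rho\le r_L$. In particular, for fixed $J$ we have $T_x^n(t)=T_x^J(t)+O(|t|^{J+1})$ on $|t|\le r_n$. Since $|\operatorname{Im}w|\le\operatorname{dist}(w,Y)\le|w-\phi(x)|$, it follows that
$$\Delta_n=\|\phi'\|_\infty+O(r_n). \tag{7}$$

Using (5), fix $N=N(n)=\lfloor n^\theta\rfloor-1$ with $r_{N+1}\ge4r_n$. Put
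$$P_x(t)=\sum_{j=1}^N\phi^{[j]}(x)t^j,\qquad n'=n+\lfloor n^{3/4}\rfloor.$$
By (6),
$$|P_x(t)-\phi'(x)t|\le C|t|^2\qquad(|t|\le4r_n). \tag{8}$$
Furthermore,
$$T_x^L(t)-\phi(x)-P_x(t)\ \text{ is negligible for }N\le L\le n',\ |t|\le r_ne^{1/\sqrt n}. \tag{9}$$
Indeed, (4) and (6) bound this difference by $\|\phi\|\max(h_{N+1},h_ne^{C\sqrt n})$.

We use the following form of Laplace's method.

**Lemma 6.** *Let $|\phi'(x)|\ge1/2$, $|\omega|=1$ and $r=r_n$. For $|\sigma|\le1/2$ put*
$$v(\sigma,\vartheta)=r^{-1}\operatorname{Re}\big(\omega P_x(re^{\sigma+i\vartheta})\big),\qquad H(\sigma)=\max_\vartheta v(\sigma,\vartheta).$$
*For large $n$, $H$ is $C^2$, and each of $H,H',H''$ equals $|\phi'(x)|e^\sigma+O(r)$. Also*
$$\int_0^{2\pi}e^{\mu v(\sigma,\vartheta)}\,d\vartheta\le C\mu^{-1/2}e^{\mu H(\sigma)}\qquad(\mu>0).$$

*Proof.* By (8) and Cauchy's estimates, $v$ differs by $O(r)$ in $C^2$ from $|\phi'(x)|e^\sigma\cos(\vartheta-\vartheta_0)$, for a constant $\vartheta_0$. So $v(\sigma,\cdot)$ has a unique maximum, which is nondegenerate and lies at $\vartheta(\sigma)=\vartheta_0+O(r)$. Also $v\le H(\sigma)-c|\vartheta-\vartheta(\sigma)|^2$ for $|\vartheta-\vartheta(\sigma)|\le\pi$, which gives the integral bound. The implicit function theorem gives $H'=v_\sigma$ and $H''=v_{\sigma\sigma}-v_{\sigma\vartheta}^2/v_{\vartheta\vartheta}$ at the maximum, and the remaining claims follow. ∎

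## 3. Necessity in Theorem 1

Let $n$ be large with $\Delta_n\ge3/4$, and put $r=r_n$. Choose $x,t_0$ attaining the maximum that defines $\Delta_n$. As in (7), $|\phi'(x)|\ge1/2$.

Let $y_0$ be the point of $Y$ nearest to $w_0=T_x^n(t_0)$. Choose $|\omega|=1$ with $\omega(w_0-y_0)=r\Delta_n$. Then $\operatorname{Re}\omega(y-y_0)\le0$ for $y\in Y$. With $H$ as in Lemma 6, set
$$\mu=n/H'(0)\asymp n,\qquad\lambda=\mu/r,\qquad f(y)=e^{\lambda\omega(y-y_0)}.$$
Then $\|f^{(j)}\|_\infty=\lambda^j$, so (2) gives $\|f\|\le e^\mu/h_n$.

Write
$$Z(t)=\exp\big(\lambda\omega(T_x^{n'}(t)-y_0)\big)=\sum_jc_jt^j,\qquad W=|f(\phi(x))|\,e^{\mu H(0)}.$$
For $j\le n'$ we have $c_j=(f\circ\phi)^{[j]}(x)$. By (9),
$$\max_{|t|\le r}|Z(t)|=(1+o(1))W,\qquad |Z(t_0)|=(1+o(1))e^{\mu\Delta_n}.$$

For $\sigma=\pm n^{-1/2}$, the choice of $\mu$ gives $\mu H(\sigma)\le\mu H(0)+n\sigma+C$. Cauchy's formula on the two circles $|t|=re^\sigma$, with (9) and Lemma 6, now yields
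$$|c_j|r^j\le CWn^{-1/2}e^{-|j-n|/\sqrt n}.$$
On the other hand, $\sum_j|c_j|r^j\ge(1-o(1))W$. Hence, for a large fixed $B$, the terms with $|j-n|\le B\sqrt n$ contribute at least $W/2$ to this sum. By (4), $\|f\circ\phi\|\ge cW/h_n$. Therefore
$$\frac{\|f\circ\phi\|}{\|f\|}\ge c\,e^{\mu(\Delta_n-1)},\qquad\mu\asymp n. \tag{10}$$

If $C_\phi$ is bounded, (10) shows that $n(\Delta_n-1)$ is bounded above, so $\Delta_n^n$ is bounded.

The unit vectors $f/\|f\|$ tend to zero uniformly as $n\to\infty$, since $\|f\|_\infty=1$ and $\|f\|\ge\lambda/M_1$. If $C_\phi$ is compact, their images therefore tend to zero in norm. Then (10) gives $\Delta_n^n\to0$. Indices with $\Delta_n<3/4$ affect neither conclusion. ∎

## 4. The size of $\Delta_n$ near a contact point

For a closed subinterval $I\subset X$, define $\Delta_n(I)$ by restricting $x$ to $I$.

**Lemma 7.** *Suppose $\|\phi'\|_\infty\le1$. Let $e$ be a contact point of order $p$, and let $I$ be a sufficiently small interval neighbourhood of $e$ in $X$.*

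*(a) If $p=\infty$, then $\Delta_n(I)\ge1$.*

*(b) If $p<\infty$ and $e$ is not exceptional, then $cr_n^p\le\Delta_n(I)-1\le Cr_n^p$.*

*(c) If $e$ is exceptional and $\kappa\neq0$, then $\Delta_n(I)-1=\kappa r_n^q+O(r_n^{q+1})$. If $\kappa=0$, then $\Delta_n(I)-1$ is negligible.*

*Proof.* By translations and reflections, assume $e=\phi(e)=0$ and $\phi'(0)=1$. We may still reflect both variables simultaneously. Put $r=r_n$.

(a) Here $T_0^n(ir)=ir$.

(b) Assume that $X$ contains a right neighbourhood of $0$. Then $\phi(x)=x-bx^{p+1}+O(x^{p+2})$ with $b>0$. For $x=O(r)$ and $|t|\le r$, put $z=x+t$. Then
$$T_x^n(t)=z-bz^{p+1}+O(r^{p+2}).$$

If $p\ge2$, take $t=ir$ and choose $x\ge0$ so that $\arg z=3\pi/(2p+2)$. The imaginary part is then $r+b|z|^{p+1}+O(r^{p+2})$.

If $p=1$, then $Y\subset[0,\infty)$, because $e$ is not exceptional. The choice $x=0$, $t=-r$ gives distance $r+br^2+O(r^3)$ from $Y$. This proves the lower bound.

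For the upper bound, (6) and Young's inequality give, for $x\in I$,
$$\sum_{j=1}^n|\phi^{[j]}(x)|r^{j-1}\le1-c|x|^p+C\sum_{i=1}^p|x|^{p-i}r^i\le1+C'r^p.$$

(c) Assume that $0$ is the right endpoint of $X$, so that $\phi''\ge c>0$ on $I$. Since $\phi(I)$ lies in the interior of $Y$, the distances defining $\Delta_n(I)$ are absolute values of imaginary parts. By (9), up to a negligible error,
$$r\Delta_n(I)=\max_{x\in I}\max_{|t|=r}\operatorname{Im}P_x(t).$$
By (8), a maximizing $t$ has $\operatorname{Im}t\ge r/2$. For such $t$, (6) with $\rho=2r$ gives
$$\partial_x\operatorname{Im}P_x(t)=\phi''(x)\operatorname{Im}t+O(r^2)>0\qquad(x\in I).$$
So the maximum occurs at $x=0$. Thus, up to a negligible error, $\Delta_n(I)=\max_\vartheta V_N(r,\vartheta)$, where $V_N$ is the sum of the first $N$ terms of $V$.

For complex $|\rho|\le2r$ and $|\vartheta-\pi/2|\le1/2$, (6) gives $V_N=\sin\vartheta+O(r)$. By Rouché's theorem, $V_N(\rho,\cdot)$ has exactly one critical point in $|\vartheta-\pi/2|<1/4$, and it depends holomorphically on $\rho$. Write the critical value as $1+\eta^{N}(\rho)$. Then $|\eta^N|\le1$ on $|\rho|\le2r$, and $\eta^N$ agrees with $\eta_e$ modulo $\rho^N$. At $\rho=r$, the critical value is the real maximum.

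If $\eta_e=0$, the Schwarz lemma gives $|\eta^N(r)|\le2^{-N}$, which is negligible.

Otherwise, replace $V_N$ by the fixed function $V_{q+1}$. By (6), this changes the maximum by $O(r^{q+1})$. The maximum of $V_{q+1}(r,\cdot)$ is $1+\kappa r^q+O(r^{q+1})$. ∎

## 5. Sufficiency in Theorem 1

Assume that $\Delta_n^n$ is bounded. By (7), $\|\phi'\|_\infty\le1$.

### 5.1. Majorants

For $E\subset X$ and a formal series $A=\sum_jA_j(x)t^j$, put
$$\|A\|_{E,k}=\sum_j\sup_E|A_j|\,\frac{m_k}{m_{k+j}},\qquad\|A\|_E=\|A\|_{E,0}.$$
For a smooth function, $\|\cdot\|_E$ means the norm of its Taylor series at $x$. Thus $\|\cdot\|_X$ is the algebra norm.

Since $m_k/m_{k+j}=r_{k+1}\cdots r_{k+j}$, these norms are submultiplicative. Also $\|t^kA\|_E=\|A\|_{E,k}/m_k$. Consequently
$$\|AB\|_E\le\|A\|_E\|B\|_{E,k}\quad\text{if }t^k\text{ divides }A. \tag{11}$$
For $k\ge1$, the ratio $m_j/m_{k+j-1}$ is nonincreasing in $j$. Hence
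$$\Big\|\sum_{j>J}\phi^{[j]}t^{j-1}\Big\|_{X,k}\le\|\phi\|\frac{m_{J+1}m_k}{m_{k+J}}\le\|\phi\|\,m_{J+1}r_k^J. \tag{12}$$

Put $\Phi=\sum_{j\ge1}\phi^{[j]}(x)t^j$. The Taylor series of $f\circ\phi$ at $x$ is $\sum_lf^{[l]}(\phi(x))\Phi^l$. Taking $J=1$ in (12) gives
$$m_l\|\Phi^l\|_E\le\|\Phi/t\|_{E,l}^{\,l}\le\big(\sup_E|\phi'|+Cr_l\big)^l\le e^{Clr_l}\qquad(l\ge1). \tag{13}$$

### 5.2. A decomposition into entire functions

Fix $f\in D(Y,M)$, and put $F_n=\sum_{j\le n}a_j(f)/m_j$. In §§5.2–5.3 we write $n=2k$ and $r=r_n$.

**Lemma 8.** *There are constants $\Lambda,K$ and entire functions $S_k$ such that, with $g_k=S_{k+1}-S_k$, the following hold for large $k$.*

*(a) $|S_k^{[l]}(y)|/m_l\le F_ne^{\Lambda k-2l}$ for all $y\in Y$ and $l\ge0$.*

*(b) If $y\in Y$, $\operatorname{dist}(y,\partial Y)\ge Kr$ and $|w-y|\le2r$, then*
$$|g_k(w)|\le\alpha_kh_n\exp\Big(\frac n2\Big(\frac{(\operatorname{Im}w)^2}{r^2}-1\Big)\Big),\qquad\alpha_k=C\Big(\frac{a_n(f)}{m_n}+e^{-n}F_n\Big).$$

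*(c) $S_k\to f$, with all derivatives, locally uniformly in the interior of $Y$.*

Note that $\sum_k\alpha_k\le C\|f\|$.

*Proof.* Let $G_\tau(w)=(4\pi\tau)^{-1/2}e^{-w^2/4\tau}$ and $\tau_k=r_{2k}^2/(4k)$. Define
$$u_j(\tau,w)=\int_YG_\tau(w-y)f^{(2j)}(y)\,dy,\qquad S(k,\tau)=\sum_{j<k}\frac{(-\tau)^j}{j!}u_j(\tau,\cdot),$$
and put $S_k=S(k,\tau_k)$. Then
$$|u_j(\tau,w)|\le\|f^{(2j)}\|_\infty\, e^{(\operatorname{Im}w)^2/4\tau}.$$
We have $(2j)!/j!\le(2j)^j$, and $m_ir^i\le1$ for $i\le n$. So for $\tau\le\tau_k$,
$$\sum_{j<k}\frac{\tau^j}{j!}\|f^{(2j)}\|_\infty\le F_n,\qquad\sum_{j<k}\frac{\tau^j}{j!}\|f^{(2j+1)}\|_\infty\le\frac nrF_n. \tag{14}$$
Thus $|S_k(w)|\le F_n\exp(k(\operatorname{Im}w)^2/r^2)$. Cauchy's estimate on $|w-y|=e^2r$, with (2) and (3), proves (a).

The heat equation and two integrations by parts show that $\partial_\tau u_j$ equals $u_{j+1}$ plus boundary terms. The derivative of $S(k,\tau)$ therefore telescopes:
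$$\partial_\tau S(k,\tau)=\frac{(-\tau)^{k-1}}{(k-1)!}u_k+\mathcal B. \tag{15}$$
By (14), the boundary term satisfies
$$|\mathcal B(\tau,w)|\le F_n\sum_{z\in\partial Y}\Big(|G_\tau'(w-z)|+\frac nr|G_\tau(w-z)|\Big).$$
Now
$$g_k=\frac{(-\tau_{k+1})^k}{k!}u_k(\tau_{k+1},\cdot)-\int_{\tau_{k+1}}^{\tau_k}\partial_\tau S(k,\tau)\,d\tau.$$
For $w$ as in (b), the terms containing $u_k$ contribute at most
$$\frac{\tau_k^k\,(2k)!}{k!}\,a_n(f)\,e^{(\operatorname{Im}w)^2/4\tau_{k+1}}\le Ca_n(f)\,r^ne^{-k}e^{k(\operatorname{Im}w)^2/r^2}.$$
Here we used Stirling's formula and $\tau_k/\tau_{k+1}=1+O(1/k)$. Since $r^n=h_n/m_n$, this has the required form.

The boundary term contributes at most $n^CF_n\exp(-((K-2)^2-4)k)$. By (3), this is at most $e^{-2n}h_nF_n$ if $K$ is large. This proves (b).

For $y$ interior to $Y$, we have $S(k,\tau)(y)\to f(y)$ as $\tau\to0$. Integrating (15) over $(0,\tau_k)$ gives
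$$|S_k(y)-f(y)|\le Ce^{-k}\|f\|+\int_0^{\tau_k}|\mathcal B(\tau,y)|\,d\tau.$$
This tends to zero locally uniformly. On compact subsets of the interior, (b) gives $|g_k^{[l]}|\le\alpha_kh_nr^{-l}$ for large $k$. For each $l$ this is summable in $k$, by (3). So the derivatives converge as well. ∎

### 5.3. Composing one piece with $\phi$

Define the increasing sets
$$E_k=\{x\in X:\ |\phi'(x)|\ge\tfrac12,\ \operatorname{dist}(\phi(x),\partial Y)\ge Kr_{2k}\},$$
and put $\gamma_{k,l}=\sup_{x\in E_k}|g_k^{[l]}(\phi(x))|$.

**Lemma 9.** *There is $k_0$ such that, for $k\ge k_0$,*
$$\sum_l\gamma_{k,l}/m_l\le C\alpha_k,\qquad\|g_k\circ\phi\|_{E_k}\le C\alpha_k\beta_k.$$
*Here $(\beta_k)$ is a bounded sequence independent of $f$, and $\beta_k\to0$ if $\Delta_n^n\to0$.*

*Proof.* **Step 1: the coefficients of $g_k$.** Apply Cauchy's formula to Lemma 8(b) on the circle of radius $re^\sigma$, where $|\sigma|\le1/2$. The mean of $e^{A\sin^2\vartheta}$ is at most $CA^{-1/2}e^A$, and $(e^{2\sigma}-1)/2\le\sigma+2\sigma^2$. Hence
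$$\gamma_{k,l}r^l\le C\alpha_kh_nn^{-1/2}e^{(n-l)\sigma+2n\sigma^2}.$$
The choices $\sigma=\pm n^{-1/2}$, together with (2), prove the first assertion. The choice $\sigma=-1/8$ gives
$$\gamma_{k,l}r^l\le C\alpha_kh_ne^{-n/32}\qquad(l<k). \tag{16}$$

For $x\in E_k$, write $g_k(\phi(x)+w)=L_x(w)+Q_x(w)$, where $L_x$ consists of the terms of degree less than $k$. Since $\max_{1\le l\le k}lr_l=o(n)$, estimates (2), (13) and (16) give
$$\|L_x(\Phi)\|_{E_k}\le C\alpha_ke^{-n/40}. \tag{17}$$

**Step 2: composition with a perturbation of $P_x$.** Put $\delta_n=\max_{|j-n|\le n^{3/4}}\Delta_j$ and
$$\beta_k=e^{-n/50}+\max_{\sigma=\pm n^{-1/2}}\exp\Big(\frac n2e^{2\sigma}(\delta_n^2-1)\Big).$$
This sequence has the stated properties.

Fix $\sigma=\pm n^{-1/2}$, and use Lemma 6 with $\omega=-i$, so that $v=r^{-1}\operatorname{Im}P_x$. Since $v$ is odd in $\vartheta$, we have $|v|\le H=H(\sigma)$.

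Choose $j$ with $r_{j+1}<re^\sigma\le r_j$. By (R), $|j-n|\le n^{3/4}$ and $r_j\le re^\sigma(1+C/n)$. The definition of $\Delta_j$ and (9) give $H\le e^\sigma(\delta_n+C/n)$. Therefore
$$e^{n(H^2-1)/2}\le C\beta_ke^{n\sigma}.$$

Let $|\zeta|=1/n$, $|t|=re^\sigma$ and $w=P_x(t)+\zeta t$. Then
$$|w|\le(1+o(1))r,\qquad(\operatorname{Im}w)^2/r^2\le H|v|+C/n.$$
By (16), $|L_x(w)|\le C\alpha_kh_ne^{-n/40}$. Now apply Lemma 8(b), and Lemma 6 with $\mu=nH/2$. The mean of $|Q_x(w)|$ over the circle $|t|=re^\sigma$ is at most
$$C\alpha_kh_n\big(n^{-1/2}e^{n(H^2-1)/2}+e^{-n/40}\big)\le C\alpha_k\beta_kh_nn^{-1/2}e^{n\sigma}.$$
Using both signs of $\sigma$, we find that the coefficient of $t^i$ in $Q_x(P_x(t)+\zeta t)$ has modulus at most
$$C\alpha_k\beta_kh_nr^{-i}n^{-1/2}e^{-|i-n|/\sqrt n}. \tag{18}$$
This holds uniformly in $x\in E_k$ and $|\zeta|=1/n$.

**Step 3: restoring the tail of $\phi$.** Expand
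$$Q_x(P_x+\zeta t)=\sum_j\zeta^jU_j,\qquad U_j=t^jQ_x^{[j]}(P_x).$$
Apply Cauchy's estimate in $\zeta$ to (18), and sum over $i$ using (2). This gives $\|U_j\|_{E_k}\le C\alpha_k\beta_kn^j$. Each $U_j$ is divisible by $t^k$.

Write $\Phi=P_x+tR$. By (12), $\|R\|_{X,k}\le\|\phi\|h_{N+1}/r_k$. This is negligible, so it is at most $1/(2n)$. The formal identity $Q_x(\Phi)=\sum_jU_jR^j$ and (11) now give
$$\|Q_x(\Phi)\|_{E_k}\le C\alpha_k\beta_k\sum_j2^{-j}.$$
Adding (17) completes the proof. ∎

### 5.4. Completion of the proof

We show that each $e\in X$ has an interval neighbourhood $I$ in $X$ such that
$$\|f\circ\phi\|_I\le\sum_l\varepsilon_l\frac{a_l(f)}{m_l}\qquad(f\in D(Y,M)), \tag{19}$$
where $(\varepsilon_l)$ is bounded, and tends to zero if $\Delta_n^n\to0$.

This suffices. A finite cover gives (19) on $X$, and hence boundedness. By Arzelà–Ascoli, a bounded sequence in $D(Y,M)$ has a subsequence converging in $C^\infty(Y)$. If $\varepsilon_l\to0$, then (19) makes the image of that subsequence Cauchy, so $C_\phi$ is compact.

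**Case 1: $|\phi'(e)|<1$.** Estimate (13) gives (19) with exponentially decreasing $\varepsilon_l$.

**Case 2: $|\phi'(e)|=1$ and $\phi(e)$ is interior to $Y$.** Choose $I$ and $k_1\ge k_0$ with $I\subset E_{k_1}$. By Lemma 8(c), $f=S_{k_1}+\sum_{k\ge k_1}g_k$ near $\phi(I)$. Lemma 8(a), (13) and Lemma 9 give
$$\|f\circ\phi\|_I\le CF_{2k_1}+C\sum_{k\ge k_1}\beta_k\Big(\frac{a_{2k}(f)}{m_{2k}}+e^{-2k}F_{2k}\Big).$$
This has the form (19).

**Case 3: $|\phi'(e)|=1$ and $\phi(e)\in\partial Y$.** By Lemma 7, $\Delta_n\ge1$ for large $n$. So we need only prove $\|f\circ\phi\|_I\le C\|f\|$.

The point $e$ is an endpoint of $X$. Normalize so that $e=\phi(e)=0$, $\phi'(0)=1$ and $X,Y\subset[0,\infty)$. Take $I$ so small that $\phi'\ge1/2$ and $\operatorname{dist}(\phi(x),\partial Y)\ge x/2$ on $I$.

We first claim that, for each fixed $K'$,
$$\|\Phi^l\|_{I\cap[0,K'r_l]}\le C/m_l\qquad(l\ge1). \tag{20}$$
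By (13), we may assume that $l$ is large. Let $p$ be the order of $e$.

- If $p<\infty$, take $J=p$. Lemma 7(b) gives $r_l^p=O(1/l)$.
- If $p=\infty$, use (5) to choose $J+1=\lfloor l^{\theta'}\rfloor$ with $r_{J+1}\ge(K'+1)r_l$.

In both cases $\phi^{[j]}(0)=0$ for $2\le j\le J$. For these $j$, Taylor's theorem gives
$$|\phi^{[j]}(x)|\le\binom{J+1}{j}a_{J+1}(\phi)\,x^{J+1-j}.$$
Together with (12), this yields
$$\|\Phi/t\|_{I\cap[0,K'r_l],\,l}\le1+\|\phi\|\,m_{J+1}(K'+1)^{J+1}r_l^J\le1+C/l.$$
When $p=\infty$, the last inequality holds because the error is at most $\|\phi\|h_{J+1}/r_l$. Now (13) proves (20).

For $x\in I\setminus\{0\}$, let $k(x)$ be the least $k\ge k_0$ with $x\in E_k$. Then $x\le Cr_{2k(x)}$. This follows from minimality if $k(x)>k_0$, and is trivial otherwise.

Put $s_l(x)=S_{k(x)}^{[l]}(\phi(x))$. By Lemma 8(c), the Taylor series of $f\circ\phi$ at $x$ is $\sum_ls_l(x)\Phi^l$ plus the sum of the Taylor series of $g_k\circ\phi$ over $k\ge k(x)$. By Lemma 9, the latter sum has norm at most $C\sum\alpha_k\beta_k\le C\|f\|$. We split the former sum into two parts.

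*Terms with $l\ge\Lambda k(x)$.* Lemma 8(a) gives $|s_l(x)|/m_l\le e^{-l}\|f\|$. By (13), these terms have total norm at most $C\|f\|$.

*Terms with $l<\Lambda k(x)$.* If $l\ge1$, then (3) gives $x\le K'r_l$ for a fixed $K'$. So (20) applies, and the case $l=0$ needs no such estimate. Lemma 8(c) also gives
$$|s_l(x)|\le a_l(f)+\sum_{k\ge k_0}\gamma_{k,l}.$$
By (20) and Lemma 9, these terms have total norm at most
$$C\sum_l\frac1{m_l}\Big(a_l(f)+\sum_{k\ge k_0}\gamma_{k,l}\Big)\le C'\|f\|.$$

Thus $\|f\circ\phi\|_{I\setminus\{0\}}\le C\|f\|$. Each derivative of $f\circ\phi$ is continuous at $0$, so the same bound holds on $I$. Theorem 1 is proved. ∎

## 6. Proofs of the explicit criteria

The conditions $\phi\in D(X,M)$ and $\|\phi'\|_\infty\le1$ are necessary, the latter by Theorem 1 and (7). We assume both.

For a finite cover of $X$ by intervals $I$, we have $\Delta_n=\max_I\Delta_n(I)$. If $I$ contains no contact point, then $\limsup\Delta_n(I)<1$. So it suffices to test the conditions of Theorem 1 near contact points.

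**Proof of Theorem 2.** By Lemma 7, $n(\Delta_n(I)-1)\to-\infty$ near a contact point exactly when that point is exceptional, $\kappa<0$ and $nr_n^q\to\infty$. ∎

**Proof of Theorem 3.** Put $\nu=1/(s-1)$, so that $r_n^\nu=1/n$. We must decide when
$$\Delta_n(I)\le1+Cr_n^\nu \tag{21}$$
holds for some neighbourhood $I$ of a contact point $e$. Lemma 7(c) settles the exceptional points.

Let $e$ be non-exceptional, and normalize so that $\phi'(e)=1$. Put $\psi=1-\phi'$ and $J=\lceil\nu\rceil$. We show that (21) is equivalent to $\psi^{1/\nu}$ being Lipschitz near $e$.

*Suppose that $\psi^{1/\nu}$ is Lipschitz near $e$.* For $x$ near $e$ and small $r=r_n$, put $\rho=\max(\psi(x)^{1/\nu},r)$. Then $\psi=O(\rho^\nu)$ on an interval of length $\rho$ with endpoint $x$. The same bound holds there for its Taylor polynomial of degree $J-1$ at $x$. Equivalence of norms on polynomials of that degree gives
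$$|\psi^{(j)}(x)|\le C\rho^{\nu-j}\qquad(j<J).$$
(Bounds of this type define the flatness classes of Ray and Schmidt-Hieber [7].) By (6) and Young's inequality,
$$\sum_{j=1}^n|\phi^{[j]}(x)|r^{j-1}\le1-\psi(x)+C\sum_{j=1}^{J-1}\rho^{\nu-j}r^j+Cr^J\le1-\psi(x)+\rho^\nu+C'r^\nu.$$
Since $\rho^\nu\le\psi(x)+r^\nu$, (21) follows.

*Conversely, suppose that (21) holds.* If $\nu\le1$, the Lipschitz property is automatic, so assume $\nu>1$. For small $\rho$, choose $n$ with $r_{n+1}<\rho\le r_n$. Then (21) and (6) give
$$\operatorname{Im}T_x^J(i\rho)\le\rho+C\rho^{\nu+1}\qquad(x\in I).$$
Suppose $[x-\rho,x+\rho]\subset I$, and let $t=\rho e^{i\vartheta}$ with $0\le\vartheta\le\pi$. Taylor's theorem gives
$$T_x^J(t)=T^J_{x+\operatorname{Re}t}(i\operatorname{Im}t)+O(\rho^{J+1}).$$
Hence $\operatorname{Im}(t-T_x^J(t))\ge-C\rho^{\nu+1}$. Integrate this over $[0,\pi]$ against the nonnegative functions $2\sin\vartheta\pm\sin2\vartheta$. We obtain
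$$\rho\,|\psi'(x)|\le4\psi(x)+C\rho^\nu. \tag{22}$$

By (21) and Lemma 7(b), the order of $e$ is at least $\nu$. So $\psi(x)\le C|x-e|^\nu$. For $x$ near $e$ with $\psi(x)>0$, we may therefore use $\rho=\varepsilon\psi(x)^{1/\nu}\le|x-e|$ in (22), with a small fixed $\varepsilon$. This gives $|\psi'|\le C\psi^{1-1/\nu}$.

Thus the continuous function $\psi^{1/\nu}$ has bounded derivative wherever it is positive near $e$. It is therefore Lipschitz there. ∎

**Proof of Corollary 4.** If $C_\phi$ is compact and $\phi$ has a contact point, Theorem 2 gives $nr_n^q\to\infty$ for some $q\ge2$. Hence $nr_n^2\to\infty$.

Conversely, let $\phi(x)=(x^3+27x)/30$. Then $\phi'(x)=(x^2+9)/10$, and $\phi$ maps $[0,1]$ onto $[0,14/15]$. Its only contact point is $1$. This point is exceptional, with $b_2=1/10$ and $b_3=1/30$. By (1),
$$q=2,\qquad\kappa=\frac1{50}-\frac1{30}=-\frac1{75}.$$
Theorem 2 gives compactness whenever $nr_n^2\to\infty$. For $M_n=n!^s$ we have $nr_n^2=n^{3-2s}$. ∎

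**Proof of Corollary 5.** Let $\phi$ induce an endomorphism. By the Denjoy–Carleman theorem, a function in $D([0,1],M)$ is determined by its Taylor series at any one point. A contact point of infinite order therefore forces $\phi(x)=x$ or $\phi(x)=1-x$.

A non-exceptional contact point of finite order $p$ would give $r_n=O(n^{-1/p})$, by Theorem 1 and Lemma 7(b). This contradicts $\sum r_n/n=\infty$.

So, for every other $\phi$, all contact points are endpoints that are mapped into $(0,1)$. The chain rule gives $\|(\phi\circ\phi)'\|_\infty<1$, and Theorem 2 shows that $C_\phi^2$ is compact. ∎

## 7. Faster weights

**Proposition 10.** *Suppose, instead of (R), that $(r_n)$ is decreasing and $nr_n\to0$. Let $\phi\in D(X,M)$ map $X$ into $Y$. Then $C_\phi$ is bounded exactly when $\|\phi'\|_\infty\le1$, and compact exactly when $\|\phi'\|_\infty<1$. In particular, Theorem 1 holds for these weights too.*

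*Proof.* The proofs of (7), (12) and (13) used only monotonicity of $(r_n)$. Both sufficiency statements follow from (13), as in §5.4.

Suppose $a=\|\phi'\|_\infty=|\phi'(x)|\ge1$. By (12),
$$m_l\|\Phi^l-(\phi'(x)t)^l\|_{\{x\}}\le(a+Cr_l)^l-a^l=o(a^l).$$
Put $\Omega(\lambda)=\sum\lambda^l/M_l$ and $f(y)=e^{i\lambda y}$. As $\lambda\to\infty$,
$$\|f\|=\Omega(\lambda),\qquad\|f\circ\phi\|\ge(1-o(1))\,\Omega(a\lambda).$$
This excludes compactness, as in §3. If $a>1$, then $\Omega(a\lambda)/\Omega(\lambda)\to\infty$, which excludes boundedness. The last assertion follows from (7). ∎

No characterization is claimed here for weights satisfying neither (R) nor the hypothesis of Proposition 10.

## References

1. H. G. Dales and A. M. Davie, *Quasianalytic Banach function algebras*, J. Funct. Anal. 13 (1973), 28–50.
2. H. Kamowitz, *Endomorphisms of Banach algebras of infinitely differentiable functions*, in Banach Algebras '97, de Gruyter, 1998.
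3. J. F. Feinstein and H. Kamowitz, *Endomorphisms of Banach algebras of infinitely differentiable functions on compact plane sets*, arXiv:math/9905135.
4. J. F. Feinstein and H. Kamowitz, *Compact endomorphisms of Banach algebras of infinitely differentiable functions*, arXiv:math/0205020.
5. J. F. Feinstein and H. Kamowitz, *Compact homomorphisms between Dales–Davie algebras*, arXiv:math/0311091.
6. E. M. Dyn'kin, *The pseudoanalytic extension*, J. Anal. Math. 60 (1993), 45–70.
7. K. Ray and J. Schmidt-Hieber, *A regularity class for the roots of non-negative functions*, arXiv:1510.09054.
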